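\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\code}{code}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Dichotomy for Integer Programming and Incidence Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
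Eiben, Ganian, Knop, Ordyniak, Pilipczuk, and Wrochna [IPCO 2019] proved that feasibility of integer programs is $\NP$-hard for matrices with entries in $\{-1,0,1\}$ and incidence treedepth~$5$.
We determine exactly where this hardness begins.
Integer programs of incidence treedepth at most~$4$ with bounded coefficients can be solved in polynomial time.
More generally, read each branch of an elimination forest as a word that records its variables and constraints.
We identify four words of length five such that allowing any one of them makes the problem $\NP$-hard, whereas excluding all four as subsequences makes it polynomial at every fixed depth.

We also strengthen the hardness at the threshold.
Under the Exponential Time Hypothesis, feasibility at incidence treedepth~$5$ cannot be decided in time $2^{o(N^{1/3})}$, where $N$ counts rows and columns, even if the matrix, the right-hand side, and the finite bounds consist of zeros and ones.
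We complement this with an algorithm that decides all such instances in time $2^{\Oh((N\log N)^{1/3})}$, so the exponent $1/3$ is optimal.
\end{abstract}

\section{Introduction}

An integer program in standard form is specified by $A\in\ZZ^{m\times n}$, $\ve b\in\ZZ^m$, and bounds $\ve l\in(\ZZ\cup\{-\infty\})^n$, $\ve u\in(\ZZ\cup\{\infty\})^n$.
The \emph{feasibility problem} asks for the existence of a point in
\begin{equation}\tag{SSol}\label{SSol}
\{\ve x\in\ZZ^n \mid A\ve x=\ve b,\ \ve l\le\ve x\le\ve u\},
\end{equation}
and the \emph{optimization problem}, for a given $\ve w\in\ZZ^n$, is
\begin{equation}\tag{SIP}\label{SIP}
\min\{\ve w\cdot\ve x\mid A\ve x=\ve b,\ \ve l\le\ve x\le\ve u,\ \ve x\in\ZZ^n\}.
\end{equation}
Throughout, $N=m+n$, the encoding length of the input is $L$, and $\Delta\ge1$ is an integer bounding the absolute values of the entries of $A$.

When $\Delta$ is small, the positions of the nonzero entries of $A$ often decide whether \eqref{SIP} is tractable.
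Fixed-parameter algorithms were found for $2$-stage stochastic programs~\cite{HS03}, in which small blocks share a few variables, and for $n$-fold programs~\cite{HOR13}, in which small blocks share a few constraints.
Koutecký, Levin, and Onn~\cite{KLO18} extended these results to matrices of bounded primal and dual treedepth, respectively.

Programs with both kinds of linking are more difficult.
For $4$-block programs, in which small blocks share a few variables and a few constraints, Hemmecke, Köppe, and Weismantel~\cite{HKW10,HKW14} gave an algorithm that is polynomial for fixed block dimensions and $\Delta$.
Fixed-parameter tractability was established only recently, by Jansen, Ohnesorge, and Wambsganz~\cite{JOW26} and by Koutecký, Lassota, and Ligthart~\cite{KLL26}, both building on work of Ligthart~\cite{Lig26}.
The algorithm of~\cite{KLL26} also handles a tree-fold or multi-stage stochastic matrix extended by a few columns.

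All these classes have bounded \emph{incidence treedepth} $\td_I(A)$.
Answering a question from~\cite{KLO18}, Eiben et al.~\cite{EGK19} showed that feasibility is $\NP$-hard for $A\in\{-1,0,1\}^{m\times n}$, $\ve b=\ve 0$, and $\td_I(A)\le5$.
This theorem is still the known barrier to extending the algorithms above; see the discussion in~\cite{KLL26}.
It does not tell whether five is the least hard depth, which decompositions are responsible for the hardness, or how much time the hard instances require.

\paragraph{Our Contribution.}
We address all three questions.
Take an elimination forest of the incidence graph of $A$ and read a branch from the root to the leaf, writing $\V$ for a variable and $\C$ for a constraint.
The result is the \emph{word} of the branch.
We call the four words
\[
\V\C\V\C\V,\qquad \V\C\V\V\C,\qquad \V\V\C\C\V,\qquad \V\V\C\V\C
\]
\emph{critical}.
They are the words $\V\alpha\beta$ with $\alpha,\beta\in\{\C\V,\V\C\}$.
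A forest \emph{avoids} a word if no branch contains it as a (not necessarily contiguous) subsequence.
A matrix \emph{fits} a set $W$ of words if it has an elimination forest in which the word of every branch is a subsequence of a member of $W$.

\begin{theorem}\label{thm:hard}
Let $\omega$ be a critical word.
Deciding whether \eqref{SSol} is non-empty is $\NP$-hard even if $A\in\{0,1\}^{m\times n}$, $\ve b=\ve 0$, all finite bounds belong to $\{0,1\}$, and $A$ fits $\{\omega\}$, so that $\td_I(A)\le5$.
Unless the Exponential Time Hypothesis (ETH) fails, these instances cannot be decided in time $2^{o(N^{1/3})}L^{\Oh(1)}$.
\end{theorem}

\begin{theorem}\label{thm:easy}
If $A$ has an elimination forest of depth at most $d$ that avoids the critical words, then \eqref{SIP} can be solved in time $f(d,\Delta)\cdot N^{\Oh(d2^d)}L^{\Oh(1)}$ for a computable function $f$.
In particular, if $\td_I(A)\le4$, then \eqref{SIP} can be solved in time $f(4,\Delta)\cdot L^{\Oh(1)}$.
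\end{theorem}

The two theorems immediately give a complete classification.

\begin{corollary}\label{cor:dichotomy}
Fix $\Delta\ge1$ and a finite set $W$ of words over $\{\V,\C\}$.
Feasibility for matrices that fit $W$ is $\NP$-hard if some member of $W$ has a critical subsequence, and is in $\mathsf P$ otherwise.
In particular, feasibility for matrices with $\td_I(A)\le d$ is in $\mathsf P$ for $d\le4$ and $\NP$-hard for $d\ge5$.
\end{corollary}

In Section~\ref{sec:compl} we show that the exponent $1/3$ in Theorem~\ref{thm:hard} cannot be increased under ETH, because the instances of that theorem have $U=1$ in the following statement.

\begin{theorem}\label{thm:five}
Fix $\Delta$, suppose that $\td_I(A)\le5$, and let $U\ge1$ bound the absolute values of the finite entries of $\ve b,\ve l,\ve u$. Then
\begin{enumerate}[nosep,label=(\alph*)]
\item \eqref{SIP} can be solved in time $2^{\Oh(\sqrt{N\log N})}L^{\Oh(1)}$, and
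\item feasibility can be decided in time $\bigl(2^{\Oh((N\log N)^{1/3})}+U\bigr)L^{\Oh(1)}$.
\end{enumerate}
\end{theorem}

Let us compare these results with earlier work.
The gadgets of~\cite{EGK19} can already be arranged according to any critical word, and passing to zeros and ones is a small modification.
The substantial addition in Theorem~\ref{thm:hard} is the time bound.
The reduction in~\cite{EGK19} uses moduli that are products of three primes, and so yields only the exponent $1/4$, up to logarithmic factors.

If the root of the forest in Theorem~\ref{thm:easy} is a variable, the program is close to those treated in~\cite{Lig26,KLL26}.
The theorem allows arbitrarily many such programs to be joined by a tree of linking constraints.
This already happens at depth four, for the words $\C\V\C\V$ and $\C\V\V\C$, and to our knowledge no polynomial algorithm was known for these two cases.

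\subsection*{Preliminaries}

We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$.
For a matrix $B$, the largest absolute value of an entry is denoted by $\|B\|_\infty$.

\paragraph{Graphs of a Matrix.}
The \emph{incidence graph} $G_I(A)$ has a vertex for each column (variable) and each row (constraint), and an edge for each nonzero entry.
The \emph{dual graph} has the rows as vertices, two of them being adjacent if some column is nonzero in both.

\paragraph{Treedepth.}
An \emph{elimination forest} of a graph is a rooted forest on its vertex set such that the ends of every edge are \emph{comparable}, that is, one is an ancestor of the other.
A \emph{branch} is a root-to-leaf path, and the \emph{depth} is the largest number of vertices on a branch.
The \emph{treedepth} is the least possible depth.
For the incidence graph and the dual graph it is denoted by $\td_I(A)$ and $\td_D(A)$.
A forest of depth at most $d$, if one exists, is found in time $N^{\Oh(d)}$ by recursively trying every root for each component.

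By an elimination forest of $A$ we mean one of $G_I(A)$.
Its trees split $A$ into diagonal blocks.
A submatrix inherits an elimination forest by restricting the ancestor relation, and the new branch words are subsequences of the old ones.

\paragraph{Circuits.}
A \emph{circuit} of $A$ is a nonzero integer vector in $\ker A$ whose support is inclusion-minimal and whose entries have greatest common divisor~$1$.
Let $\kappa(A)$ be the largest $\ell_1$-norm of a circuit, with $\kappa(A)=1$ if there is none.
A circuit of a block-diagonal matrix is supported in a single block.

Every $\ve x\in\ker A$ has a \emph{conformal decomposition} $\ve x=\sum_i\lambda_i\ve g^i$ with at most $n$ terms, where $\lambda_i>0$, each $\ve g^i$ is a circuit, and each nonzero entry of $\ve g^i$ has the same sign as the corresponding entry of $\ve x$.
For rational $\ve x$ it can be found in polynomial time; see, e.g.,~\cite{ENV22}.
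In particular, the circuits span the kernel.

Let $\ve g$ be a circuit with $g_j\ne0$.
The other columns in its support are linearly independent, so some rows form with them a nonsingular square submatrix $B$, possibly empty.
We call $B$ a \emph{basis for} $(\ve g,j)$.

\begin{observation}\label{obs:basis}
Let $B$ be a basis for $(\ve g,j)$, and let $q$ be a positive integer such that $qB^{-1}$ is integral.
Then $g_j$ divides $q$, and $\|\ve g\|_1\le q(1+\Delta N^2\|B^{-1}\|_\infty)$.
\end{observation}
\begin{proof}
The remaining nonzero entries of $\ve g$ form the vector $-g_jB^{-1}\ve a$, where $\ve a$ is column $j$ restricted to the rows of $B$.
Thus $(q/g_j)\ve g$ is integral.
As the entries of $\ve g$ have greatest common divisor~$1$, the number $q/g_j$ is an integer.
The norm bound follows from $|g_j|\le q$.
\end{proof}

Besides the Chinese Remainder Theorem and the Prime Number Theorem, we use three known results.

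\begin{theorem}[\cite{IPZ01}; see {\cite[Chapter~14]{CFK15}}]\label{thm:eth}
\textsc{3-Coloring} is $\NP$-hard and, unless ETH fails, cannot be solved in time $2^{o(|V(H)|+|E(H)|)}$ on an input graph $H$.
\end{theorem}

\begin{theorem}[Landau~\cite{Lan03}]\label{thm:landau}
The least common multiple of positive integers with sum at most $Q$ is at most $2^{\Oh(\sqrt{Q\log Q})}$.
\end{theorem}

\begin{theorem}[Czerwiński et al.~\cite{CDG23}]\label{thm:nfa}
Whether a nondeterministic automaton with $Q$ states over a one-letter alphabet accepts every word can be decided in time $2^{\Oh((Q\log Q)^{1/3})}$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We reduce from \textsc{3-Coloring}, passing through the following conditions on a single integer $y$.
An \emph{arc condition} is a tuple of integers $(q,c,s,t)$ with $0\le c<q$ and $0\le s\le t<2q$.
It is satisfied by $y$ if
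\[
cy\equiv z \pmod q\qquad\text{for some } z\in[s:t].
\]
We call $q$ its \emph{modulus}.

\paragraph{Proof Idea.}
As in~\cite{EGK19}, and originally in~\cite{SM73}, a solution is stored in the residues of $y$ modulo distinct primes.
To keep the primes small, one prime serves a whole group of logarithmically many vertices.
This grouping comes from the lower bounds for unary automata of Fernau and Krebs~\cite{FK17} and of Tan (presented in~\cite{CDG23}).

An automaton of size $q$ can test membership in any set of residues modulo $q$.
Our gadget of size $\Oh(q)$ tests only an arc condition, so we need a special encoding.
We store the colors of a group as the leading base-$8$ digits of the fractional part of $y/p$.
Multiplication by a power of $8$ moves any chosen digit to the front.
Two colors then differ exactly when a certain rational multiple of $y$ is far from every integer, and this is one arc condition.
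Conditions of this kind are familiar from simultaneous Diophantine approximation~\cite{Lag85}.

\medskip
Let $H$ be the input graph.
By adding isolated vertices, we may assume that it has $\nu$ vertices and at most $\nu$ edges, where $\nu$ exceeds a suitable constant and is linear in the original size.
Put $k=\lfloor\log_8\nu\rfloor-1$ and split the vertices into groups $X_1,\dots,X_r$ of size at most $k$, where $r=\lceil\nu/k\rceil$.
We have $r\sim(\ln8)\,\nu/\ln\nu$, while $[\nu:4\nu]$ contains asymptotically $3\nu/\ln\nu$ primes.
Since $\ln 8<3$, we can choose distinct primes $p_1,\dots,p_r\in[\nu:4\nu]$.
Note that $p_i\ge8^{k+1}$.

\paragraph{Group Conditions.}
Order each group arbitrarily.
For a coloring $\chi\colon X_i\to\{0,1,2\}$, let $\chi_h$ be the color of the $h$-th vertex, and define
\[
\code(\chi)=\Bigl\lceil p_i\sum_{h=1}^{|X_i|}\chi_h8^{-h}\Bigr\rceil .
\]
The sum is smaller than $2/7$, so $\code(\chi)\in[0:p_i-1]$.
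If $v$ is the $h$-th vertex of $X_i$, we set $\theta_v=8^{h-1}/p_i$.

\begin{claim}\label{clm:digit}
If $y\equiv\code(\chi)\pmod{p_i}$, then for every $v\in X_i$ we have $\theta_vy\in\chi(v)/8+[0,1/16)+\ZZ$.
\end{claim}
\begin{proof}
Modulo $1$, the number $y/p_i$ equals $\sum_g\chi_g8^{-g}+\varepsilon$ for some $0\le\varepsilon<8^{-k-1}$.
Let $v$ be the $h$-th vertex and multiply by $8^{h-1}$.
The terms with $g<h$ become integers, and the term with $g=h$ becomes $\chi(v)/8$.
The terms with $g>h$ add up to less than $2(8^{-2}+8^{-3}+\cdots)=1/28$, and $8^{h-1}\varepsilon<1/64$.
Finally, $1/28+1/64<1/16$.
\end{proof}

For every $i\in[r]$ and every $a\in[0:p_i-1]$ that is not the code of a coloring of $X_i$, we introduce the arc condition $(p_i,1,a+1,a+p_i-1)$.
It says that $y\not\equiv a\pmod{p_i}$.
Together these conditions say that $y\bmod p_i$ is a code for every $i$.
They can be listed in polynomial time, since $3^k\le\nu$.

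\paragraph{Edge Conditions.}
Let $vv'$ be an edge with $v\in X_i$ and $v'\in X_j$, where $i=j$ is allowed.
Put $q=p_ip_j$, and let $c\in[0:q-1]$ be the residue of the integer $q(\theta_v-\theta_{v'})$ modulo $q$.
We introduce the arc condition $(q,c,\lceil q/16\rceil,q-\lceil q/16\rceil)$.
It holds if and only if
\begin{equation}\label{eq:far}
\operatorname{dist}\bigl((\theta_v-\theta_{v'})y,\ \ZZ\bigr)\ge1/16 .
\end{equation}

\begin{claim}\label{clm:correct}
Some integer satisfies all group and edge conditions if and only if $H$ is $3$-colorable.
The sum of the moduli of these conditions is $\Oh(\nu^3)$.
\end{claim}
\begin{proof}
Say that $y$ \emph{represents} $\chi\colon V(H)\to\{0,1,2\}$ if $y\equiv\code(\chi|_{X_i})\pmod{p_i}$ for all $i$.
An integer satisfies the group conditions exactly when it represents some $\chi$.
By the Chinese Remainder Theorem, every $\chi$ is represented by some integer.

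Let $y$ represent $\chi$, and let $vv'$ be an edge.
By Claim~\ref{clm:digit}, modulo $1$ we have
\[
(\theta_v-\theta_{v'})y=\frac{\chi(v)-\chi(v')}{8}+\eta\qquad\text{with }|\eta|<1/16 .
\]
If the colors are equal, then \eqref{eq:far} fails.
If they differ, then the absolute value of the right-hand side is between $1/16$ and $5/16$, so \eqref{eq:far} holds.
Hence $y$ satisfies the edge conditions exactly when $\chi$ is proper.

There are at most $4\nu r$ group conditions, each of modulus at most $4\nu$, and at most $\nu$ edge conditions, each of modulus at most $16\nu^2$.
\end{proof}

\paragraph{Arc Gadget.}
The program has one global variable $y$ and a separate gadget for each arc condition $(q,c,s,t)$.
The gadget replaces large coefficients by repeated copies of a variable, as in~\cite{EGK19}.
It has new variables $x$, $x_1,\dots,x_q$, $y_1,\dots,y_c$, $z_1,\dots,z_t$ and the constraints
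\begin{align}
y+y_i&=0\qquad\text{for } i\in[c],\label{eq:copyy}\\
x+x_i&=0\qquad\text{for } i\in[q],\label{eq:copyx}\\
\sum_{i\in[c]}y_i+\sum_{i\in[q]}x_i+\sum_{i\in[t]}z_i&=0.\label{eq:sum}
\end{align}
We require $1\le z_i\le1$ for $i\le s$ and $0\le z_i\le1$ for $i>s$.
All other variables are unbounded.

After substituting \eqref{eq:copyy} and \eqref{eq:copyx}, constraint \eqref{eq:sum} reads $cy+qx=\sum_iz_i$, and the right-hand side can take exactly the values in $[s:t]$.
So a value of $y$ extends to a solution of the gadget if and only if it satisfies the arc condition.
The gadget has $2+2c+2q+t\le6q$ rows and columns in total.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[level distance=10mm,sibling distance=28mm,
 var/.style={draw,circle,inner sep=2pt},con/.style={draw}]
\node[var]{$y$}
 child{node[con]{$\sum y_i+\sum x_i+\sum z_i=0$}
  child{node[var]{$x$}
   child{node[con]{$y+y_i=0$} child{node[var]{$y_i$}}}
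   child{node[var]{$z_i$}}
   child{node[con]{$x+x_i=0$} child{node[var]{$x_i$}}}}};
\end{tikzpicture}
\caption{One gadget in the elimination forest for $\V\C\V\C\V$. Each subtree below $x$ is repeated for all relevant $i$. Exchanging levels two and three, or the two vertices of each bottom pair, produces the other critical words.}
\label{fig:forest}
\end{figure}

\begin{claim}\label{clm:fits}
The resulting matrix fits $\{\omega\}$ for every critical word $\omega$.
\end{claim}
\begin{proof}
Write $\omega=\V\alpha\beta$ and make $y$ the root; see Figure~\ref{fig:forest}.
For each gadget, attach to $y$ a path consisting of $x$ and constraint \eqref{eq:sum}, in the order given by $\alpha$.
To the lower end of this path attach each $z_i$ as a leaf.
To the same vertex attach, for each $y_i$ and each $x_i$, a path consisting of that variable and its constraint \eqref{eq:copyy} or \eqref{eq:copyx}, in the order given by $\beta$.
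Every constraint is comparable with all of its variables.
The branch words are $\V\alpha\beta$ and its subsequence $\V\alpha\V$.
\end{proof}

We have built, in polynomial time, an instance of the form required in Theorem~\ref{thm:hard} with $N=\Oh(\nu^3)$.
By Claim~\ref{clm:correct} it is feasible if and only if $H$ is $3$-colorable.
An algorithm with running time $2^{o(N^{1/3})}L^{\Oh(1)}$ would thus solve \textsc{3-Coloring} in time $2^{o(\nu)}$.
Both assertions follow from Theorem~\ref{thm:eth}.\qed

\section{Proof of Theorem~\ref{thm:easy}}\label{sec:easy}

\paragraph{Proof Idea.}
We show that avoiding the critical words forces all circuits to have polynomial norm.
Below the first variable of a branch, the forest avoids the four words $\alpha\beta$ with $\alpha,\beta\in\{\C\V,\V\C\}$.
We prove that in this part all inverses of submatrices have a common denominator that depends only on $d$ and $\Delta$.
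Adding the first variable therefore creates only polynomially large circuits, however many blocks it touches.
Above it there are only constraints, and each level of them essentially squares the bound.
Proximity then confines an optimum to a box of polynomial width, which we search by dynamic programming.
The general plan of combining a polynomial norm bound with a search over a polynomial range was used for $4$-block programs in~\cite{HKW10,HKW14}.

\medskip
Call a matrix \emph{$d$-simple} if it has an elimination forest of depth at most $d$ that avoids $\C\V\C\V$, $\C\V\V\C$, $\V\C\C\V$, and $\V\C\V\C$.
This property is preserved by taking submatrices.
It is also preserved by transposition, which exchanges the two letters.
Set
\[
K=(2\Delta)^{2^d-1},\qquad M=K!,\qquad \gamma=M(1+\Delta KN^2).
\]

\paragraph{Adding Constraints.}
The next two lemmas are circuit versions of known bounds for Graver bases~\cite{HKW14,KPW20}.
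We include their short proofs.

\begin{lemma}\label{lem:row}
If $A'$ is obtained from $A$ by deleting a row, then $2\Delta\kappa(A)\le(2\Delta\kappa(A'))^2$.
\end{lemma}
\begin{proof}
Let $\ve a$ be the deleted row and let $\ve g$ be a circuit of $A$ with support $S$.
The vectors of $\ker A$ supported in $S$ form a line, so those of $\ker A'$ form a space of dimension one or two.
In the first case $\ve g$ is a circuit of $A'$, and $\|\ve g\|_1\le\kappa(A')$.
In the second case the space has a basis $\ve h,\ve h'$ of circuits of $A'$, and $\ve a$ is not orthogonal to both.
Then $(\ve a\cdot\ve h')\ve h-(\ve a\cdot\ve h)\ve h'$ is a nonzero integer vector of $\ker A$ supported in $S$, and hence an integer multiple of $\ve g$.
Its $\ell_1$-norm is at most $2\Delta\kappa(A')^2$.
\end{proof}

\begin{lemma}\label{lem:dual}
If $\td_D(A)\le d$, then $\kappa(A)\le K$.
\end{lemma}
\begin{proof}
We prove $2\Delta\kappa(A)\le(2\Delta)^{2^d}$ by induction on $d$.
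For $d=0$ there are no rows and $\kappa(A)=1$.
For $d>0$, zero columns contribute only circuits of norm $1$, and the trees of an elimination forest of the dual graph split the rest of $A$ into diagonal blocks.
In each block, delete the root row and apply the induction hypothesis and Lemma~\ref{lem:row}.
\end{proof}

\paragraph{Simple Matrices.}
Brand, Koutecký, and Ordyniak~\cite{BKO21} bounded the denominators of inverses of matrices with small primal or dual treedepth.
A simple matrix may have neither, but each block of a \emph{nonsingular} simple matrix turns out to have one of the two.

\begin{lemma}\label{lem:inverse}
If $B$ is a nonsingular $d$-simple matrix with $\|B\|_\infty\le\Delta$, then $MB^{-1}$ is integral and $\|B^{-1}\|_\infty\le K$.
\end{lemma}
\begin{proof}
Fix a forest $F$ witnessing that $B$ is $d$-simple.
The diagonal blocks given by its trees are square and nonsingular, so we may assume that $F$ is a tree.
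The assertion is invariant under transposition, so we may assume that the root is a constraint.
We first show that $\td_D(B)\le d$.

Let $T$ be the set of constraints that have no variable as an ancestor; it contains the root.
For a constraint $a\notin T$, let $x(a)$ be its topmost variable ancestor.
On a branch through $a$, the part ending at $x(a)$ contains $\C\V$.
The part strictly below $x(a)$ contains the letter $\C$, so it cannot contain the letter $\V$.
Consequently $x(a)$ is the only variable comparable with $a$, and row $a$ vanishes outside column $x(a)$.
Two rows with the same $x(a)$ would be linearly dependent.
Therefore each column is nonzero in at most one row outside $T$.

Define a tree $F'$ on the rows by keeping $T$ as in $F$ and attaching every $a\notin T$ as a leaf to its lowest ancestor in $T$.
Its depth is at most $d$.
Consider a column $x$.
The rows of $T$ containing $x$ are ancestors of $x$ in $F$, so they are pairwise comparable.
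If a row $a\notin T$ contains $x$, then $x=x(a)$, so all these rows are ancestors of $a$ in $F'$.
Thus $F'$ is an elimination forest of the dual graph.

Now let $\ve e$ be a unit vector.
The matrix $(B\mid-\ve e)$ has the same dual graph as $B$.
Its kernel is spanned by a circuit $(\ve g,g_0)$ with $g_0\ne0$, and $B^{-1}\ve e=\ve g/g_0$.
By Lemma~\ref{lem:dual}, $\|\ve g\|_\infty\le K$ and $|g_0|\le K$.
In particular, $g_0$ divides $M$.
\end{proof}

\begin{lemma}\label{lem:column}
If $A$ is $d$-simple, then every circuit $\ve g$ of $A$ satisfies $\|\ve g\|_\infty\le M$.
If $A$ becomes $d$-simple after deleting one column, then $\kappa(A)\le\gamma$.
\end{lemma}
\begin{proof}
In the first case, a basis for $(\ve g,j)$ is $d$-simple for every $j$ in the support of $\ve g$.
So $g_j$ divides $M$, by Lemma~\ref{lem:inverse} and Observation~\ref{obs:basis}.
In the second case, let $j$ be the exceptional column if it is in the support of the circuit $\ve g$, and any column of the support otherwise.
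A basis for $(\ve g,j)$ is again $d$-simple, and the same two statements give $\|\ve g\|_1\le\gamma$.
\end{proof}

\paragraph{Forests Without Critical Words.}
We can now prove the structural result behind Theorem~\ref{thm:easy}.

\begin{lemma}\label{lem:circuits}
If $A$ has an elimination forest of depth at most $d$ that avoids the critical words, then $\kappa(A)\le(2\Delta\gamma)^{2^d}$.
In particular, $\kappa(A)=N^{\Oh(1)}$ for fixed $d$ and $\Delta$.
\end{lemma}
\begin{proof}
Keep $\gamma$ fixed.
We show by induction on $h\le d$ that $2\Delta\kappa(A')\le(2\Delta\gamma)^{2^h}$ for every submatrix $A'$ that has a forest of depth at most $h$ avoiding the critical words.
The case $h=0$ is trivial.
For $h>0$ we may treat the trees separately, so assume that the forest is a tree.
If its root is a constraint, delete the root and apply the induction hypothesis and Lemma~\ref{lem:row}.
If its root is a variable, then no branch contains a word $\alpha\beta$ with $\alpha,\beta\in\{\C\V,\V\C\}$ below the root.
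Deleting the root leaves a $d$-simple matrix, and Lemma~\ref{lem:column} gives $\kappa(A')\le\gamma$.
\end{proof}

\paragraph{From Circuits to an Algorithm.}
The last step combines the proximity argument of Cook et al.~\cite{CGST86} with dynamic programming over the incidence graph, as in~\cite{GOR17}.

\begin{lemma}\label{lem:algo}
Given $d\ge\td_I(A)$ and an integer $\Gamma\ge\kappa(A)$, one can solve \eqref{SIP} in time $(2N\Delta\Gamma)^{\Oh(d)}L^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Solve the linear relaxation.
If it is infeasible, so is \eqref{SIP}.
If it is unbounded, then \eqref{SIP} is infeasible or unbounded~\cite[Chapter~16]{Sch86}, and we find out which by starting again with $\ve w=\ve 0$.
Otherwise let $\ve x^*$ be a fractional optimum.

For any integer solution $\ve z$, take a conformal decomposition $\ve z-\ve x^*=\sum_i\lambda_i\ve g^i$ and put $\ve h=\sum_i\lfloor\lambda_i\rfloor\ve g^i$.
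Both $\ve x^*+\ve h$ and $\ve z-\ve h$ satisfy the equations and lie coordinatewise between $\ve x^*$ and $\ve z$.
Optimality of $\ve x^*$ gives $\ve w\cdot\ve h\ge0$.
So $\ve z-\ve h$ is an integer solution that costs no more than $\ve z$, and $\|\ve z-\ve h-\ve x^*\|_\infty\le n\Gamma$.
After translating by $\lfloor\ve x^*\rfloor$, we may therefore intersect the range of every variable with $[-\rho:\rho]$, where $\rho=n\Gamma+1$.

Compute any elimination forest $F$ of depth at most $d$, and let $F_v$ denote the subtree rooted at $v$.
A \emph{state} at $v$ assigns a value in its range to each variable that is a proper ancestor of $v$.
It also assigns an integer of absolute value at most $N\Delta\rho$ to each constraint that is a proper ancestor of $v$.
For every state we compute the least cost of an assignment to the variables of $F_v$, within their ranges, such that
\begin{itemize}[nosep]
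\item every constraint of $F_v$ holds, with the variables above $v$ fixed by the state, and
\item the variables of $F_v$ contribute the prescribed amount to each constraint above $v$.
\end{itemize}
This is well defined, because a constraint of $F_v$ contains only variables in $F_v$ or above $v$.

No edge joins the subtrees of two different children of $v$.
Starting from contribution zero at cost zero, we can thus merge the tables of the children one at a time, minimizing over all ways to split the prescribed contributions.
If $v$ is a variable, we then add its own cost and contributions and minimize over its value.
If $v$ is a constraint, we keep the entries in which the contributions of its descendants and ancestors add up to its right-hand side.
Each table has at most $(2N\Delta\rho+1)^d$ entries, and the optimum is the sum of the values at the roots.
\end{proof}

Theorem~\ref{thm:easy} follows by applying Lemma~\ref{lem:algo} with $\Gamma=(2\Delta\gamma)^{2^d}$, as permitted by Lemma~\ref{lem:circuits}.
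The forest avoiding the critical words is used only in the analysis and need not be given.
A forest of depth at most four avoids these words because they have length five.\qed

\section{Complementary Results}\label{sec:compl}

\paragraph{Algorithms for Treedepth Five.}
The gadget of Section~\ref{sec:hard} produces a modulus that is linear in its size.
The next lemma shows that no connected gadget of depth four can do better.
Here $K$ and $M$ are the constants of Section~\ref{sec:easy} for $d=3$.
Note that every matrix of incidence treedepth at most $3$ is $3$-simple.

\begin{lemma}\label{lem:four}
Let $D$ be a matrix with $\|D\|_\infty\le\Delta$ whose incidence graph is connected, has $N'$ vertices, and has treedepth at most $4$.
For every nonsingular square submatrix $B$ of $D$ there is a positive integer $q\le\Delta M^2N'$ such that $qB^{-1}$ is integral.
Moreover, $\|B^{-1}\|_\infty\le3\Delta KMN'$.
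\end{lemma}
\begin{proof}
Take an elimination tree of $D$ of depth at most $4$.
If $B$ does not use the root, then $B$ is $3$-simple and Lemma~\ref{lem:inverse} applies.
Otherwise, after transposing if necessary, the root is a row $\ve a$ of $B$.
The other rows form a $3$-simple matrix $B'$ of full row rank.
Its kernel is spanned by a circuit $\ve h$, and $\|\ve h\|_\infty\le M$ by Lemma~\ref{lem:column}.
As $B$ is nonsingular, $\ve a\cdot\ve h\ne0$.
Put $q=M|\ve a\cdot\ve h|\le\Delta M^2N'$.

Let $\ve e=(e_0,\ve e')$ be a unit vector, where $e_0$ corresponds to the row $\ve a$.
Applying Lemma~\ref{lem:inverse} to a largest nonsingular submatrix of $B'$, we obtain $\ve x$ with $B'\ve x=\ve e'$ such that $M\ve x$ is integral and $\|\ve x\|_\infty\le K$.
Then
\[
B^{-1}\ve e=\ve x+\frac{e_0-\ve a\cdot\ve x}{\ve a\cdot\ve h}\,\ve h .
\]
Multiplying this vector by $q$ makes it integral.
Its entries have absolute value at most $K+(1+\Delta KN')M\le3\Delta KMN'$.
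\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Components can be handled separately, so assume that $G_I(A)$ is connected and $N\ge2$.
Compute an elimination tree of depth at most $5$.
If the root is a constraint, then the tree avoids the critical words and Theorem~\ref{thm:easy} applies.
So let the root be a variable $y$.
Let $D_1,\dots,D_r$ be the submatrices given by the components of $G_I(A)-y$, and let $N_1,\dots,N_r$ be the numbers of vertices of these components.
Lemma~\ref{lem:four} applies to each $D_j$.

\smallskip
\emph{Part (a).}
Let $\ve g$ be a circuit of $A$.
If $g_y=0$, then $\ve g$ is a circuit of some $D_j$, and $\|\ve g\|_1=N^{\Oh(1)}$ by Lemma~\ref{lem:circuits}.
Otherwise a basis $B$ for $(\ve g,y)$ is block diagonal, with at most one nonsingular block from each $D_j$.
By Lemma~\ref{lem:four}, $\|B^{-1}\|_\infty=\Oh(N)$, and the inverses of the blocks have denominators whose sum is $\Oh(N)$.
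The least common multiple of these denominators makes $B^{-1}$ integral.
Theorem~\ref{thm:landau} and Observation~\ref{obs:basis} now give $\kappa(A)\le2^{\Oh(\sqrt{N\log N})}$, and we apply Lemma~\ref{lem:algo}.

\smallskip
\emph{Part (b).}
We search separately for solutions with $y\ge0$ and with $y\le0$.
After negating $y$ in the second search, we may assume that $l_y\ge0$.
Let $A_j$ be $D_j$ extended by the corresponding part $\ve a^j$ of column $y$.
Let $P_j$ be the polyhedron defined by the equations of $A_j$ and the bounds on its variables, including $y$.
Let $S_j$ be the set of values of $y$ at integer points of $P_j$.
We must decide whether $\bigcap_jS_j\ne\emptyset$.

Since $\td_I(D_j)\le4$, Theorem~\ref{thm:easy} tests whether a given integer lies in $S_j$ in time polynomial in $L$ and the length of that integer.
We may assume that no $P_j$ is empty.
Linear programming tells us which of the following two cases holds.

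\emph{Case 1: $y$ is bounded from above on some $P_j$.}
We claim that its maximum $y^*$ is at most $UN^{\Oh(1)}$, so that we can test all integers from $0$ to $y^*$.
This is clear if $y^*\in\{l_y,u_y\}$.
Otherwise fix a maximizer, and let $B$ consist of the columns of $D_j$ whose variables lie strictly between their bounds.
The vector $\ve a^j$ is not in the column span of $B$, or else $y$ could be increased.
Hence some circuit $\ve h$ of $B^{\top}$ satisfies $\ve h\cdot\ve a^j\ne0$.
As $\td_I(B^\top)\le4$, Lemma~\ref{lem:circuits} gives $\|\ve h\|_1=N^{\Oh(1)}$.
Combine the equations of $P_j$ with multipliers $\ve h$.
The variables of $B$ cancel, and all remaining variables except $y$ have absolute value at most $U$.
Thus
\[
y^*\le|\ve h\cdot\ve a^j|\,y^*\le\|\ve h\|_1(1+\Delta N)U,
\]
as claimed.

\emph{Case 2: $y$ is unbounded from above on every $P_j$.}
For each $j$, find a vector with positive $y$-coordinate in the recession cone of $P_j$, and decompose it conformally.
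The cone is defined by $A_j\ve x=\ve 0$ and by sign conditions, so it contains every circuit of the decomposition.
One of these circuits has a positive $y$-coordinate, which we call $q_j$.
Adding this circuit to an integer point of $P_j$ gives another one, so
\begin{equation}\label{eq:shift}
S_j+q_j\subseteq S_j .
\end{equation}
Observation~\ref{obs:basis} and Lemma~\ref{lem:four} give $q_j\le\Delta M^2N_j$, and so $\sum_jq_j=\Oh(N)$.

Let $R_j\subseteq[0:q_j-1]$ be the set of residues modulo $q_j$ of the elements of $S_j$.
A feasible integer program has a solution of polynomial encoding length~\cite[Section~17.1]{Sch86}.
Apply this to $P_j$ with the substitution $y=a+q_jy'$.
Together with \eqref{eq:shift}, it shows that for a suitable integer $Y=2^{L^{\Oh(1)}}$ we have $a\in R_j$ if and only if $a+q_jY\in S_j$.
So the sets $R_j$ can be computed in polynomial time.

Now $\bigcap_jS_j\ne\emptyset$ if and only if some integer $y\ge0$ satisfies $y\bmod q_j\in R_j$ for all $j$.
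One direction is immediate.
For the other, add to $y$ a sufficiently large multiple of $\prod_jq_j$ and use \eqref{eq:shift}.
Finally, form a unary automaton from disjoint cycles of lengths $q_1,\dots,q_r$.
In the $j$-th cycle, state $0$ is initial and the states outside $R_j$ are accepting.
The automaton rejects the word of length $y$ exactly when $y\bmod q_j\in R_j$ for all $j$.
It has $\Oh(N)$ states, so Theorem~\ref{thm:nfa} completes the proof.
\end{proof}

\paragraph{Dependence on the Depth.}
The degree of the polynomial in Theorem~\ref{thm:easy} grows with $d$.
The standard formulation of bin packing shows that some growth is necessary unless $\mathsf{FPT}=\mathsf{W}[1]$.

\begin{proposition}\label{prop:w1}
Feasibility for $\Delta=1$ and matrices with an elimination forest of depth $d$ avoiding the critical words is $\mathsf{W}[1]$-hard when parameterized by $d$.
\end{proposition}
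\begin{proof}
Packing items of sizes $s_1,s_2,\dots$, given in unary, into $k$ bins of capacity $c$ is $\mathsf W[1]$-hard with parameter $k$~\cite{JKMS13}.
For each item $i$, use variables $x_{ij}\in\{0,1\}$, $j\in[k]$, with the item constraint $\sum_jx_{ij}=1$.
Introduce copies by the equations $x_{ijh}-x_{ij}=0$ for $h\in[s_i]$.
For each bin $j$, add the constraint $\sum_{i,h}x_{ijh}+z_j=c$ with $z_j\ge0$.
The program is feasible exactly when a packing exists.

Arrange the bin constraints in a path, and attach the variables $z_j$ and the item constraints to its lower end.
Make each $x_{ij}$ a child of its item constraint.
Below $x_{ij}$ attach its copy equations, each with the corresponding copy as a child.
The branch words are $\C^k\V$ and $\C^{k+1}\V\C\V$.
They have length at most $k+4$ and no critical subsequence.
\end{proof}

\section{Conclusions}

For bounded coefficients, integer programming is polynomial up to incidence treedepth four and $\NP$-hard from five on.
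At every fixed depth, the four critical words are the only obstructions that can be expressed through the words of branches.
These words do not record where the forest branches.
A more restricted class, such as that of $4$-block matrices, can therefore be tractable although its forests contain critical words.

At depth five with polynomially bounded data, our upper and lower bounds differ by a factor of $(\log N)^{1/3}$ in the exponent.
The same gap appears for universality of unary automata~\cite{CDG23}.
For data in binary, and for optimization, we know only that the right power of $N$ in the exponent lies between $1/3$ and $1/2$.
It would also be interesting to know which infinite families of words admit algorithms that are fixed-parameter tractable in the depth and $\Delta$.

\end{document}
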